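\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the square of a theta function and the zeros of a class of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ribeiro and Yakubovich proved that a Dirichlet series satisfying Hecke's functional equation has infinitely many zeros on its critical line, provided that its abscissa of absolute convergence is not too large and that one of its dyadic Epstein zeta functions either has infinitely many critical zeros or grows slowly. We give a short proof which needs neither the Selberg--Chowla formula nor Bessel functions. It consists of squaring a theta function and applying Cauchy's theorem on a half-disc. It also removes one of the two restrictions on the abscissa.

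\medskip
\noindent\textit{Keywords}: Dirichlet series; Epstein zeta function; theta function; Hardy's theorem.

\noindent\textit{2020 Mathematics Subject Classification}: 11M41, 11E45, 44A15.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $r_d(n)$ be the number of representations of $n$ as a sum of $d$ squares. The simplest Epstein zeta functions are the series
\begin{equation}\label{classical}
\zeta_d(s)=\sum_{n=1}^{\infty}\frac{r_d(n)}{n^s},\qquad \re(s)>\frac d2,
\end{equation}
the first of which is $2\zeta(2s)$. In 1914, Hardy \cite{hardy} showed that $\zeta(s)$ vanishes infinitely often on the line $\re(s)=\frac12$. His method was carried over to large classes of Dirichlet series with a functional equation by Hecke \cite{hecke} and Berndt \cite{berndt}, among others.

Deuring \cite{deuring} found a different route. He showed that, if Hardy's theorem were false, $\zeta_2(\frac12+it)$ would be too large to obey Titchmarsh's bound $O(|t|^{1/3+\epsilon})$ \cite{titchmarsh_epstein}. Ribeiro and Yakubovich \cite{RY} turned this idea into a general theorem. To a series $\phi(s)$ satisfying Hecke's functional equation with parameter $r$, they attach diagonal Epstein zeta functions $\Z_2,\Z_4,\Z_8,\dots$, which are related to $\phi$ as $\zeta_2,\zeta_4,\zeta_8,\dots$ are related to $\zeta_1$. Assume that the abscissa of absolute convergence of $\phi$ satisfies
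\begin{equation}\label{old}
\sigma_a<\min\{1,r\}+\tfrac12\max\{1,r\}=\min\left\{r+\tfrac12,\ 1+\tfrac r2\right\}.
\end{equation}
Their main result \cite[Theorem 4.1]{RY} states that $\phi$ has infinitely many critical zeros as soon as one of these $\Z_m$ has infinitely many, or is $o(|t|^{(m-1)/2})$ on its critical line.

Their proof, the only one known to us, starts from two generalized Selberg--Chowla formulas. The double series of Bessel functions occurring in them are shown to be entire, and a comparison of the two formulas gives the functional equation of $\Z_m$. A contour shift then converts the Bessel series into a convolution integral. This is bounded from below by means of a rectangular contour, with separate estimates for the horizontal sides and a termwise integration by parts on the remaining side.

\medskip

The aim of the present paper is to reach the same conclusion without these steps. Two observations take their place.
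\begin{enumerate}
\item \textbf{Squaring the theta function.} The convolution formula is the Mellin transform of the identity $\theta^2=(\theta-p)^2+2p\theta-p^2$, where $\theta$ is the theta function of $\phi$ and $p$ is its residual part.
\item \textbf{Integrating over a semicircle.} The lower bound follows from Cauchy's theorem and dominated convergence, once the integrand is multiplied by a polynomial which vanishes to high order at the ends of the path. There are no horizontal sides to estimate.
\end{enumerate}
The horizontal sides are the origin of the condition $\sigma_a<1+\frac r2$ in \eqref{old}, so this condition disappears and only $\sigma_a<r+\frac12$ remains.

The plan of exploiting the constant sign of a convolution is due to Deuring, and the doubling of the dimension to Ribeiro and Yakubovich. The latter also point out that the functional equation of $\Z_2$ can be read from a product of theta functions \cite[Remark 2.4]{RY}. The convention for divergent Mellin integrals used below is standard; see Zagier \cite{zagier}. Bounding a mean value from below by moving into the half-plane of absolute convergence is classical (see \cite{ramachandra}), and our semicircle with the factor $1+z^2$ is borrowed from Newman's proof of the prime number theorem \cite{newman}.

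In Section \ref{sec2} we continue $\Z_m$ and derive the convolution formula. Section \ref{sec3} contains the main theorem, and Section \ref{sec4} returns to the series \eqref{classical}. No result of \cite{RY} is used in the proofs.

\subsection{Notation and Definitions}

We write $s=\sigma+it$. For real functions, $f(t)\gg g(t)$ means that $f(t)\geq Cg(t)$ for some $C>0$ and all large positive $t$. Implied constants may depend on the series and on any fixed parameters.

\begin{definition}\label{defA}
Let $r>0$, let $0<\lambda_1<\lambda_2<\cdots$ tend to infinity, and let
\[
\phi(s)=\sum_{n=1}^\infty\frac{a(n)}{\lambda_n^s}
\]
have complex coefficients, not all zero, and abscissa of absolute convergence $\sigma_a<\infty$. We write $\phi\in\A(r)$ if $R(s):=\Gamma(s)\phi(s)$ is holomorphic in $\mathbb C$ apart from possible simple poles at $0$ and $r$, is bounded for $|t|\geq1$ in every vertical strip, and satisfies
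\begin{equation}\label{FE}
R(s)=\overline{R(r-\overline s)}.
\end{equation}
We call a number $\kappa>\max\{r,\frac12\}$ \emph{admissible} for $\phi$ if $\sum|a(n)|\lambda_n^{-\kappa}<\infty$.
\end{definition}

Equation \eqref{FE} is Hecke's functional equation $\Gamma(s)\phi(s)=\Gamma(r-s)\psi(r-s)$ with $\psi(s)=\sum\overline{a(n)}\lambda_n^{-s}$. Every series considered in \cite[Theorem 4.1]{RY} belongs to $\A(r)$. By \eqref{FE}, the function
\[
F(t):=R\left(\tfrac r2+it\right),\qquad t\in\mathbb R,
\]
is real. Its changes of sign are the zeros of odd order of $\phi$ on the critical line $\sigma=\frac r2$.

\begin{definition}\label{defZ}
For $\phi\in\A(r)$, put $\lambda_0=0$ and $a(0)=-\phi(0)$. The theta function of $\phi$ is
\[
\theta(z)=\sum_{n=0}^\infty a(n)e^{-\lambda_nz},\qquad\re(z)>0.
\]
For $m\geq1$ and large $\sigma$, the diagonal Epstein zeta function of dimension $m$ is
\begin{equation}\label{Zm}
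\Z_m(s)=\sum_{\substack{n_1,\dots,n_m\geq0\\ \text{not all }0}}\frac{a(n_1)\cdots a(n_m)}{(\lambda_{n_1}+\dots+\lambda_{n_m})^s}.
\end{equation}
We set $R_m(s)=\Gamma(s)\Z_m(s)$. In particular, $\Z_1=\phi$ and $R_1=R$.
\end{definition}

\subsection{Preliminary results}

We use Stirling's formula only in the form
\begin{equation}\label{stirling}
|\Gamma(\sigma+it)|\asymp|t|^{\sigma-\frac12}e^{-\frac\pi2|t|},\qquad |t|\geq1,\quad\sigma\text{ bounded}.
\end{equation}
The next lemma collects the convexity bound and the modular relation (cf.\ \cite{bochner}). Both are classical, and we recall their proofs.

\begin{lemma}\label{prelim}
Let $\phi\in\A(r)$ and let $\kappa$ be admissible. Then
\begin{equation}\label{convex}
R(s)=O\left(|t|^{\kappa-\frac12}e^{-\frac\pi2|t|}\right),\qquad r-\kappa\leq\sigma\leq\kappa,\quad|t|\geq1.
\end{equation}
Moreover, with $p(z):=a(0)+\overline{a(0)}\,z^{-r}$,
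\begin{equation}\label{inverse}
\theta(z)-p(z)=\frac1{2\pi}\int_{-\infty}^\infty F(t)\,z^{-\frac r2-it}\,dt,\qquad\re(z)>0,
\end{equation}
and
\begin{equation}\label{modular}
\theta(1/x)=x^r\,\overline{\theta(x)},\qquad x>0.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{convex} holds for $\sigma=\kappa$ by \eqref{stirling}, and hence for $\sigma=r-\kappa$ by \eqref{FE}. So $R(s)e^{\mp i\pi s/2}s^{\frac12-\kappa}$ is bounded on the boundary of the half-strip $r-\kappa\leq\sigma\leq\kappa$, $\pm t\geq1$, and it is $O(e^{\pi|t|/2})$ inside. By the Phragm\'en--Lindel\"of principle (multiply by $e^{\epsilon s^2}$, apply the maximum principle and let $\epsilon\to0^+$), it is bounded throughout. This is \eqref{convex}.

The Cahen--Mellin integral for $e^{-z}$ gives
\[
\theta(z)-a(0)=\frac1{2\pi i}\int_{\kappa-i\infty}^{\kappa+i\infty}R(s)z^{-s}\,ds.
\]
The residue of $R$ at $0$ is $-a(0)$, so by \eqref{FE} its residue at $r$ is $\overline{a(0)}$. Moving the line to $\sigma=\frac r2$, as \eqref{convex} permits, we obtain \eqref{inverse}. Finally, both $p$ and the integral in \eqref{inverse} obey the relation \eqref{modular}, the latter because $F$ is real.
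\end{proof}

We also fix a convention for Mellin transforms. Let $f$ be continuous on $(0,\infty)$, with at most power growth at both ends. Then $\int_0^1f(x)x^{s-1}dx$ converges in a right half-plane and $\int_1^\infty f(x)x^{s-1}dx$ in a left half-plane. If both continue meromorphically to $\mathbb C$, we denote the sum of the two continuations by $\M[f](s)$. The operator $\M$ is linear, and it agrees with $\int_0^\infty f(x)x^{s-1}dx$ in any open strip where this converges absolutely. For real $b$,
\begin{equation}\label{rules}
\M[x^bf](s)=\M[f](s+b),\qquad\M[x^b](s)=\frac1{s+b}-\frac1{s+b}=0.
\end{equation}

\section{The analytic continuation of the diagonal Epstein zeta function and a convolution formula}\label{sec2}

Since the relation \eqref{modular} can be raised to any power, Riemann's method continues all the functions $\Z_m$ at once.

\begin{proposition}[The analytic continuation of $\Z_m$]\label{cont}
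Let $\phi\in\A(r)$, let $\kappa$ be admissible and let $m\geq1$. Then $\Z_m\in\A(mr)$, the number $m\kappa$ is admissible for $\Z_m$, the theta function of $\Z_m$ is $\theta^m$, and $R_m=\M[\theta^m]$.
\end{proposition}

\begin{proof}
In \eqref{Zm} we have $\lambda_{n_1}+\dots+\lambda_{n_m}\geq\max\{\lambda_{n_j},\lambda_1\}$ for each $j$. Hence, at $s=m\kappa$, the sum of the absolute values is at most
\[
\Big(|a(0)|\lambda_1^{-\kappa}+\sum_{n\geq1}|a(n)|\lambda_n^{-\kappa}\Big)^m<\infty.
\]
Collecting equal denominators, we get a Dirichlet series, which is nonzero because $\theta^m$ is not constant.

Put $g=\theta^m-a(0)^m$, which decays exponentially as $x\to\infty$. For $\sigma>m\kappa$, termwise integration gives $R_m(s)=\int_0^\infty g(x)x^{s-1}dx$. Also, by \eqref{modular},
\[
g(1/x)=x^{mr}\,\overline{g(x)}+\overline{a(0)}^{\,m}x^{mr}-a(0)^m.
\]
The substitution $x\mapsto1/x$ in $\int_0^1$ therefore yields $R_m=\M[g]=\M[\theta^m]$ and
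\[
R_m(s)=\int_1^\infty\left(g(x)\,x^s+\overline{g(x)}\,x^{mr-s}\right)\frac{dx}x-\frac{a(0)^m}s-\frac{\overline{a(0)}^{\,m}}{mr-s}.
\]
The integral is entire and bounded in vertical strips, and the formula shows that $R_m(s)=\overline{R_m(mr-\overline s)}$. So $\Z_m\in\A(mr)$. It also shows that $-\Z_m(0)=a(0)^m$, whence the theta function of $\Z_m$ is $\theta^m$.
\end{proof}

In particular, the two-dimensional Epstein zeta function of $\Z_m$ is $\Z_{2m}$. Thus the functions $\Z_{2^k}$ are the dyadic Epstein zeta functions of \cite[Remark 2.5]{RY}. The following identity is the one obtained in \cite[Lemma 4.1]{RY} from the Selberg--Chowla formula.

\begin{lemma}[The convolution formula]\label{convolution}
If $\phi\in\A(r)$ and $t\neq0$ is real, then
\begin{equation}\label{conv}
R_2(r+it)=\frac1{2\pi}\int_{-\infty}^\infty F(y)F(t-y)\,dy+2a(0)R(r+it)+2\,\overline{a(0)}\,R(it).
\end{equation}
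\end{lemma}

\begin{proof}
Apply $\M$ to $\theta^2=(\theta-p)^2+2p\theta-p^2$. By Proposition \ref{cont} and \eqref{rules},
\[
R_2(s)=\M[(\theta-p)^2](s)+2a(0)R(s)+2\,\overline{a(0)}\,R(s-r).
\]
The function $\theta-p$ is $O(x^{-r})$ at infinity and, by \eqref{modular}, bounded near $0$. So the first term on the right is an absolutely convergent Mellin integral for $0<\sigma<2r$. Squaring \eqref{inverse} gives
\[
x^r\big(\theta(x)-p(x)\big)^2=\frac1{4\pi^2}\int_{-\infty}^\infty(F*F)(t)\,x^{-it}\,dt,
\]
where the convolution $F*F$ is continuous and integrable by \eqref{convex}. Fourier inversion in the variable $\log x$ now gives $\M[(\theta-p)^2](r+it)=\frac1{2\pi}(F*F)(t)$.
\end{proof}

\section{The zeros of a class of Dirichlet series}\label{sec3}

When $F$ eventually keeps one sign, there is no cancellation in the bulk of the integral in \eqref{conv}. The next lemma shows that this bulk is not small.

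\begin{lemma}\label{halfdisc}
For every $\phi\in\A(r)$,
\[
\int_{t/3}^{2t/3}\left|\phi\left(\tfrac r2+iy\right)\phi\left(\tfrac r2+i(t-y)\right)\right|dy\gg t.
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be admissible. Let $a(j)\lambda_j^{-s}$ be the first nonzero term of $\phi(s)$, and put $f(s)=\lambda_j^s\phi(s)/a(j)$. Then $f$ is bounded for $\re(s)\geq\kappa$ and tends to $1$, uniformly in $\im(s)$, as $\re(s)\to\infty$. By \eqref{stirling} and \eqref{convex}, $f(s)=O(|\im(s)|^\kappa)$ for $\re(s)\geq\frac r2$, $|\im(s)|\geq1$.

For $t\geq3$, the function
\[
f_t(z):=f\left(\frac r2+\frac{it}2+\frac{tz}6\right)
\]
is holomorphic on the closed half-disc $|z|\leq1$, $\re(z)\geq0$. It is $O(1)$ there if $t\re(z)\geq6\kappa$, and $O(t^\kappa)$ otherwise. In either case, uniformly in $t$,
\[
f_t(z)=O\left((\re z)^{-\kappa}\right),\qquad |z|\leq1,\quad\re(z)>0.
\]

Let $C$ be the semicircle from $-i$ to $i$ through $1$, on which $|1+z^2|=2\re(z)$. Fix an integer $N\geq2\kappa$. Then the holomorphic function
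\[
G_t(z):=f_t(z)\,\overline{f_t(\overline z)}\,(1+z^2)^N
\]
is bounded on $C$ uniformly in $t$, and it tends there pointwise to $(1+z^2)^N$ as $t\to\infty$. By Cauchy's theorem and dominated convergence,
\[
i\int_{-1}^1G_t(iu)\,du=\int_CG_t(z)\,dz\longrightarrow\int_C(1+z^2)^Ndz=i\int_{-1}^1(1-u^2)^Ndu\neq0.
\]
Hence $\int_{-1}^1|f_t(iu)f_t(-iu)|\,du\gg1$. Since $|f|$ is a constant multiple of $|\phi|$ on the critical line, the substitution $y=\frac t2+\frac{tu}6$ completes the proof.
\end{proof}

It is convenient to remove the exponential decay of the gamma factor. We define the real functions
\[
h_m(t)=e^{\frac\pi2t}\,R_m\left(\frac{mr}2+it\right),\qquad I_m(t)=\int_{t/3}^{2t/3}|h_m(y)\,h_m(t-y)|\,dy.
\]
If $\kappa$ is admissible for $\phi$, then \eqref{stirling} and \eqref{convex}, applied to $\Z_m$, give
\begin{align}
|h_m(t)|&\asymp t^{\frac{mr-1}2}\left|\Z_m\left(\tfrac{mr}2+it\right)\right|,&&t\geq1,\label{hZ}\\
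h_m(t)&=O\left((1+|t|)^{m\kappa-\frac12}\min\{1,e^{\pi t}\}\right),&&t\in\mathbb R.\label{hbound}
\end{align}
By \eqref{hZ}, Lemma \ref{halfdisc} says that
\begin{equation}\label{I1}
I_1(t)\gg t^r.
\end{equation}

We come to the main theorem. Since \eqref{old} implies $\sigma_a<r+\frac12$, it contains \cite[Theorem 4.1]{RY}.

\begin{theorem}\label{main}
Let $\phi\in\A(r)$ have abscissa of absolute convergence $\sigma_a<r+\frac12$. Suppose that, for some integer $k\geq0$, at least one of the following holds:
\begin{enumerate}
\item $\Z_{2^{k+1}}(s)$ has infinitely many zeros on the line $\re(s)=2^kr$.
\item $\Z_{2^{k+1}}(2^kr+it)=o\big(|t|^{2^k-\frac12}\big)$ as $|t|\to\infty$.
\end{enumerate}
Then $\phi(s)$ has infinitely many zeros of odd order on the line $\re(s)=\frac r2$.
\end{theorem}

\begin{proof}
Choose $\kappa$ with $\max\{\sigma_a,r,\frac12\}<\kappa<r+\frac12$. It is admissible for $\phi$. The following claim passes from dimension $m$ to dimension $2m$.

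\begin{claim}\label{step}
Let $m\geq1$. If $h_m$ does not change sign on some half-line $[T,\infty)$, $T\geq1$, and if $I_m(t)\gg t^{m(r+1)-1}$, then $h_{2m}(t)\gg t^{m(r+1)-1}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{step}]
Put $\beta=m\kappa-\frac12$, so that
\[
0<\beta<mr+\frac{m-1}2\leq m(r+1)-1.
\]
Apply \eqref{conv} to the series $\Z_m$ and multiply by $2\pi e^{\pi t/2}$. The last two terms become $O(t^\beta)$ by \eqref{convex}, since $0$ and $mr$ lie in $[mr-m\kappa,m\kappa]$. Thus, for $t\geq3T$,
\[
2\pi h_{2m}(t)=\int_{-\infty}^\infty h_m(y)\,h_m(t-y)\,dy+O(t^\beta).
\]
By \eqref{hbound} and the inequality $1+|t-y|\leq(1+t)(1+|y|)$, the range $y\leq T$ contributes
\[
O\left(t^\beta\int_{-\infty}^T(1+|y|)^{2\beta}e^{\pi y}\,dy\right)=O(t^\beta).
\]
By symmetry, so does the range $y\geq t-T$. On the remaining interval $[T,t-T]$, which contains $[\frac t3,\frac{2t}3]$, the integrand is nonnegative. Therefore
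\[
2\pi h_{2m}(t)\geq I_m(t)-O(t^\beta)\gg t^{m(r+1)-1}.\qedhere
\]
\end{proof}

Assume now that $\phi$ has only finitely many zeros of odd order on its critical line. Then $h_1$ eventually keeps one sign, so by \eqref{I1} the hypotheses of the claim hold for $m=1$. If they hold for $m$, then they hold for $2m$, because the claim shows that $h_{2m}$ is eventually positive and that
\[
I_{2m}(t)\gg t\cdot t^{2(m(r+1)-1)}=t^{2m(r+1)-1}.
\]
So the claim applies to $m=2^k$. By \eqref{hZ}, its conclusion gives $|\Z_{2m}(mr+it)|\gg t^{m-\frac12}$.

The same argument applies to $\overline{\phi(\overline s)}$, which lies in $\A(r)$ and has Epstein zeta functions $\overline{\Z_m(\overline s)}$. This covers negative $t$. Consequently, there is $B>0$ such that
\[
\left|\Z_{2^{k+1}}(2^kr+it)\right|\geq B\,|t|^{2^k-\frac12}\qquad\text{for all large }|t|.
\]
This rules out condition 2. It also rules out condition 1, since a nonzero meromorphic function has only finitely many zeros on a bounded segment.
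\end{proof}

\begin{remark}
In \cite[Remark 4.2]{RY} it is noted that the condition $\sigma_a<1+\frac r2$ can be dropped for Titchmarsh series, by invoking a theorem of Ramachandra. Lemma \ref{halfdisc} drops it for the whole class $\A(r)$, with no assumption on the spacing of the $\lambda_n$.
\end{remark}

Under condition 2 alone, the remaining restriction on $\sigma_a$ can be removed as well, and the dimension need not be a power of $2$. This complement is not needed for Theorem \ref{main}. Its proof is the argument of Hardy \cite{hardy} and Hecke \cite{hecke}, applied to $\theta^m$ (compare \cite[Corollary 4.2]{RY}).

\begin{proposition}
Let $\phi\in\A(r)$. If $\Z_m(\frac{mr}2+it)=o\big(t^{\frac{m-1}2}\big)$ as $t\to+\infty$ for some integer $m\geq2$, then $\phi(s)$ has infinitely many zeros of odd order on the line $\re(s)=\frac r2$.
\end{proposition}

\begin{proof}
Let $z=e^{i(\frac\pi2-\epsilon)}$, with $\epsilon\to0^+$. For fixed $\ell\geq1$ and $T\geq1$, formula \eqref{inverse} for $\Z_\ell$ and the bound \eqref{hbound} give
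\begin{equation}\label{abel}
2\pi|\theta(z)|^\ell=\left|\int_T^\infty h_\ell(t)e^{-\epsilon t}dt\right|+O(1).
\end{equation}
By hypothesis and \eqref{hZ}, $h_m(t)=o(t^{m(r+1)/2-1})$. Taking $\ell=m$, we find that $\theta(z)=o(\epsilon^{-(r+1)/2})$. If $h_1$ kept one sign on $[T,\infty)$, then \eqref{I1} would give, for some $B>0$ and all small $\epsilon$,
\[
\left(\int_T^\infty h_1(t)e^{-\epsilon t}dt\right)^2\geq\int_{3T}^\infty I_1(t)e^{-\epsilon t}dt\geq B\,\epsilon^{-r-1}.
\]
This contradicts \eqref{abel} with $\ell=1$.
\end{proof}

\section{An example arising from sums of squares}\label{sec4}

\begin{example}
The series $\phi(s)=\pi^{-s}\zeta_d(s)$ belongs to $\A(\frac d2)$, with $\sigma_a=\frac d2$. Its theta function is $\big(\sum_{n\in\mathbb Z}e^{-\pi n^2z}\big)^d$, so that $\Z_m(s)=\pi^{-s}\zeta_{md}(s)$. The hypothesis $\sigma_a<r+\frac12$ of Theorem \ref{main} holds for every $d$, whereas \eqref{old} holds only for $d\leq3$.

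Take $d=1$. With $k=0$, condition 2 follows from Titchmarsh's bound for $\zeta_2$, and we recover Deuring's proof of Hardy's theorem. With $k=1$, condition 1 follows from Jacobi's four-square theorem in the form
\[
\zeta_4(s)=8\left(1-4^{1-s}\right)\zeta(s)\,\zeta(s-1),
\]
since the right-hand side vanishes at $s=1+\frac{\pi in}{\log2}$ for every integer $n\neq0$. This is the deduction of Hardy's theorem found by Ribeiro and Yakubovich \cite[Example 5.3]{RY}.
\end{example}

\end{document}
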